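\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Semiconcavity on junctions]{Sharp semiconcavity estimates for Hamilton-Jacobi equations on junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularity of solutions of uniformly convex Hamilton-Jacobi equations on a multi-dimensional junction, that is, on finitely many half-spaces glued along their boundary. The junction condition is either flux-limited or convex and oblique, such as the Kirchhoff condition. Our main result asserts that Lipschitz solutions are semiconcave up to the junction. Their second differences are bounded above by $C|k|^{4/3}$ for $C^{1,1}$ data, by $C|k|^{6/5}$ for Lipschitz data, and by $C|k|^{(6+2\theta)/(5+\theta)}$ for $C^{1,\theta}$ data. For oblique conditions, if all the Hamiltonians have the same minimum in the normal variable, the exponent improves to $3/2$, and Lipschitz data suffice. All these exponents are optimal. As an application, we answer a question of Mitake and Ni (2026): solutions of the Neumann problem are semiconcave with exponent $3/2$ up to the whole boundary, with no sign condition on the boundary datum and no splitting condition on the Hamiltonian.
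\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hamilton-Jacobi equations on junctions}

Let $d\ge0$ and $N\ge1$. Take $N$ copies $J_1,\dots,J_N$ of the half-space $\{x=(x',z):x'\in\R^d,\ z\ge0\}$ and glue them along $\Gamma=\{z=0\}$. The resulting space $J$ is a \emph{junction} with \emph{branches} $J_i$. It is the local model of a boundary if $N=1$, of an interface between two media if $N=2$, and of a vertex of a network if $d=0$.

We write $X=(t,x)=(y,z)$, where $y=(t,x')$ collects the \emph{tangential} variables. Momenta are written $p=(p',r)\in\R^d\times\R$. Let
\[ Q_\varrho=\{(t,x)\in\R\times J:\ |t|<\varrho,\ |x'|<\varrho,\ z<\varrho\}. \]
Let $Q^i_\varrho$ be the part of $Q_\varrho$ where $x\in J_i$, and $Q^0_\varrho$ the part where $x\in\Gamma$. We consider
\begin{equation}\label{eq:hj}
u_t+H_i(X,Du)=0\quad\text{in }Q_1^i\setminus Q_1^0,\qquad i=1,\dots,N,
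\end{equation}
together with one of the following two conditions on $Q^0_1$:
\begin{align}
B(y,-u_t,D'u,\partial_1u,\dots,\partial_Nu)&=0,\label{eq:B}\\
u_t+\max\Big(A(y,D'u),\ \max_iH_i^-(y,0,D'u,\partial_iu)\Big)&=0.\label{eq:A}
\end{align}
Here $D'$ is the gradient in $x'$, $\partial_i$ is the derivative in $z$ in the branch $J_i$, and $H_i^-$ is the non-increasing part of $r\mapsto H_i(X,p',r)$. The function $A$ is called a \emph{flux limiter}. Solutions are defined in Section~\ref{sec:sol}.

For uniformly convex Hamiltonians, solutions are locally semiconcave in the open branches. The classical estimates degenerate near $\Gamma$, and our aim is to determine what is left of them there. The smoothness of the data is measured by a parameter $\theta\in[0,1]$. Given two points $Z_\pm$, we write $\bar Z$ for their midpoint and $[Z]=|Z_+-Z_-|$.

\begin{defn}[$\theta$-regular functions]\label{def:reg}
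A function $F(X,p)$, defined for $X$ in $Q^j_1$ and all $p$, is \emph{$\theta$-regular} if for each $R\ge1$ there is $C_R$ with the following properties. First, $F\ge R|p|-C_R$ everywhere. Second, on $\{|p|\le R\}$ the function $F$ is bounded by $C_R$, is $C_R$-Lipschitz, and satisfies
\begin{equation}\label{eq:reg}
F(\bar X,\bar p)\le\tfrac12F(X_+,p_+)+\tfrac12F(X_-,p_-)-C_R^{-1}[p]^2+C_R[X]^{1+\theta}.
\end{equation}
\end{defn}

\begin{ex}
Let $F$ be superlinear and locally uniformly convex in $p$, uniformly in $X$. If $F$ is Lipschitz on bounded sets, it is $0$-regular. If it is $C^{1,1}$ on bounded sets, it is $1$-regular. A $C^{1,\theta}$ potential can be added to a $\theta$-regular function, and a finite maximum of $\theta$-regular functions is $\theta$-regular.
\end{ex}

We set
\[ m_i(X,p')=\min_{r\in\R}H_i(X,p',r),\qquad A_0(y,p')=\max_i m_i(y,0,p'), \]
and we use the following assumptions.
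\medskip

\noindent\textbf{Assumption (H).} Each $H_i$ is $\theta$-regular.
\smallskip

\noindent\textbf{Assumption (A).} The flux limiter $A$ is $\theta$-regular and $A\ge A_0$.
\smallskip

\noindent\textbf{Assumption (B).} Write $B=B(y,\omega)$ with $\omega=(\lambda,p',r_1,\dots,r_N)$.
\begin{itemize}
\item[\bf(B1)] $B$ is bounded and Lipschitz on bounded sets.
\item[\bf(B2)] $B$ is non-increasing in $\lambda$, and there is $b>0$ such that $B+br_i$ is non-increasing in $r_i$ for each $i$.
\item[\bf(B3)] For $|\omega_\pm|\le R$,
\[ B(\bar y,\bar\omega)\le\tfrac12B(y_+,\omega_+)+\tfrac12B(y_-,\omega_-)+C_R\big([y]^{1+\theta}+[y]^{\frac{1+\theta}2}[\omega]\big). \]
\end{itemize}

\begin{ex}[Oblique conditions]
Condition (B3) holds if $B$ is convex in $\omega$ and, on bounded sets, Lipschitz ($\theta=0$) or $C^{1,1}$ ($\theta=1$). The Kirchhoff condition $B=-\sum_i\beta_i(y)r_i$ satisfies (B) if the $\beta_i\ge b$ are $C^{1,\theta}$. For $N=1$, (B) covers Neumann and oblique conditions, dynamic conditions such as $B=-\lambda-r_1$, and nonlinear conditions such as $B=-r_1+\beta\sqrt{1+|p'|^2+r_1^2}$ with $0\le\beta<1$.
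\end{ex}

\begin{ex}[Flux-limited conditions]
Under (H) the functions $m_i$ are $\theta$-regular, so $A=A_0$ satisfies (A). For $N=1$ this is the state constraint condition. The requirement $A\ge A_0$ is harmless, since replacing $A$ by $\max(A,A_0)$ does not change \eqref{eq:A}.
\end{ex}

\subsection{Main results}

We say that $u$ is \emph{$\kappa$-semiconcave} in a convex set if
\[ u(X+k)+u(X-k)-2u(X)\le C|k|^\kappa \]
whenever $X\pm k$ belong to that set. Note that the convex sets $Q^i_\varrho$ contain $Q^0_\varrho$.

\begin{thm}[Semiconcavity up to the junction]\label{thm:main}
Assume \emph{(H)}. Let $u$ be a Lipschitz solution in $Q_1$ of \eqref{eq:hj}, \eqref{eq:B} with $B$ satisfying \emph{(B)}, or of \eqref{eq:hj}, \eqref{eq:A} with $A$ satisfying \emph{(A)}. Then $u$ is $\kappa_\theta$-semiconcave in each $Q^i_{1/2}$, where
\[ \kappa_\theta=\frac{6+2\theta}{5+\theta}. \]
The constant depends only on $d$, $N$, $\theta$, the constants in the assumptions and the Lipschitz constant of $u$.
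\end{thm}

Thus $\kappa_1=4/3$ and $\kappa_0=6/5$. We call the junction \emph{balanced} if $m_1=\dots=m_N$ on $\Gamma$. This is always the case if $N=1$.

\begin{thm}[Balanced junctions]\label{thm:bal}
Let $u$ be as in Theorem~\ref{thm:main}, with $\theta=0$. Assume that the junction is balanced and that each $D_pH_i$ exists and is Lipschitz in $(X,p)$ on bounded sets. In the case of \eqref{eq:A}, assume also that $\sqrt{A-A_0}$ is Lipschitz on bounded sets. Then $u$ is $\frac32$-semiconcave in each $Q^i_{1/2}$. The constant depends on the same quantities as before and on these Lipschitz constants.
\end{thm}

The next result involves the effective flux limiter $A_B$ of $B$, defined in \eqref{eq:AB} below.

\begin{thm}[Optimality]\label{thm:opt}
\begin{enumerate}[i)]
\item For each $\theta\in[0,1]$, the exponent $\kappa_\theta$ cannot be increased, even for $d=0$, $N=2$, the Kirchhoff condition and solutions that are $C^1$ in each closed branch.
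\item Let the $H_i$ be $C^2$, $1$-regular and independent of $X$. Let $B$ satisfy \emph{(B)} and be independent of $y$. If $A_B(p')=m_2(p')>m_1(p')$ for some $p'$, then there is a Lipschitz solution of \eqref{eq:hj}, \eqref{eq:B} that is not $\kappa$-semiconcave in $Q^2_{1/2}$ for any $\kappa>4/3$.
\item The exponent $3/2$ in Theorem~\ref{thm:bal} cannot be increased, even for smooth data. The assumption on $\sqrt{A-A_0}$ cannot be removed.
\end{enumerate}
\end{thm}

\subsection{Comments on the main results}

The exponents come from characteristics that leave $\Gamma$ almost tangentially. Suppose that a smooth wave enters a branch from another one, and that its energy reaches the minimum of the receiving Hamiltonian at time $0$. The characteristic emitted at time $-s$ then has normal speed of order $\sqrt s$, and at time $0$ it is at height $s^{3/2}$. So the normal derivative varies like $z^{1/3}$. Under the assumptions of Theorem~\ref{thm:bal}, the emission speed is Lipschitz along optimal trajectories, which leads to $z^{1/2}$ instead.

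The proofs start from the fact, due to Imbert and Monneau \cite{IM1,IM2} and to Imbert and Nguyen \cite{IN}, that \eqref{eq:B} acts only through an effective flux limiter. We show that this flux limiter inherits the regularity and the uniform convexity of the data. Its Legendre transform is then a semiconcave Lagrangian on $\Gamma$. Optimal trajectories can therefore be deformed in the tangential variables, however often they touch or cross $\Gamma$. A normal displacement is then traded for a change of the time at which the trajectory leaves $\Gamma$.

For $d=0$ and $\theta=1$, Theorem~\ref{thm:main} and Lemma~\ref{lem:super} give an Oleinik-type inequality that is uniform up to the vertex. At points of differentiability in one branch,
\[ u_z(t,z_2)-u_z(t,z_1)\le C(z_2-z_1)^{1/3},\qquad 0<z_1<z_2<\tfrac12,\quad |t|<\tfrac12. \]

\subsection{Comments on assumptions}

The estimates are local and involve no initial datum. They apply to stationary solutions, and to curved interfaces or boundaries after a change of variables. Solutions are assumed to be Lipschitz, which is the regularity given by the standard theory for Lipschitz data. Condition (B3) is used only in Proposition~\ref{prop:AB}. We do not treat non-convex junction conditions.

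\subsection{An application: the Neumann problem}

Mitake and Ni \cite{MN} consider
\begin{equation}\label{eq:neu}
u_t+H(x,Du)=0\ \text{ in }(0,\infty)\times\Omega,\qquad Du\cdot\nu=g\ \text{ on }(0,\infty)\times\partial\Omega,
\end{equation}
with a Lipschitz initial datum, where $\nu$ is the outer normal. Their setting is the following.
\begin{itemize}
\item The domain $\Omega\subset\R^n$ has $C^2$ boundary and is bounded, exterior, or a periodic half-space type domain.
\item The function $g$ is bounded and Lipschitz on $\R^n$.
\item The Hamiltonian $H$ is $C^2$, with bounded $C^2$ norm on each set $\{|p|\le R\}$, and $D^2_{pp}H$ is bounded above and below by positive multiples of the identity.
\end{itemize}
The solution is then Lipschitz. They prove a $\frac32$-semiconcavity estimate under two restrictions. The Hamiltonian must split on $\partial\Omega$ into a tangential part and a normal part that is minimal at $0$, and the base point must satisfy $g(x)\ge0$. In the discussion of their Theorem~1.1 they point out that a cusp might form near $\{g<0\}\cap\partial\Omega$, and they leave open whether semiconcavity holds there. We show that it does, and that neither restriction is needed.

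\begin{cor}[The Neumann problem]\label{cor:neu}
In the above setting, for each $\eps>0$ there is $C$ such that
\[ u(t+\sigma,x+h)+u(t-\sigma,x-h)-2u(t,x)\le C(|h|+\sigma)^{3/2} \]
whenever $t\ge\eps$, $0\le\sigma\le t$ and $x,\,x\pm h\in\overline\Omega$.
\end{cor}

\subsection{Review of literature}

Well-posedness on networks and junctions was developed in \cite{ACCT,IMZ,IM1,IM2,LS}, and for two-domain problems in \cite{BBC}; see also the book \cite{BC}. Much less is known about regularity beyond Lipschitz continuity. For $d=0$ and constant coefficients, the explicit minimal action is studied in \cite{IMZ,GK}. For the related conservation laws with discontinuous flux, the total variation can blow up at the interface \cite{ADGG}, and fractional $BV$ estimates are proved in \cite{GJP}. Strong traces of the gradient, in an almost everywhere sense, are obtained in \cite{Mon}. We are not aware of an earlier semiconcavity estimate up to an interface or a junction, with any modulus, for general flux-limited or Kirchhoff solutions.

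Interior semiconcavity is the subject of \cite{CS}. For state constraints, the exponent $3/2$ up to the boundary was obtained in \cite{CCC,CCMW} from the $C^{1,1}$ regularity of minimizers; see also \cite{ABC,Han}. Boundary regularity for Dirichlet problems of eikonal type is studied in \cite{ASW} by a non-homogeneous scaling.

The Neumann problem goes back to \cite{Lions}, and its representation by reflected trajectories is developed in \cite{Ishii}. These trajectories need not be $C^1$. Mitake and Ni \cite{MN} avoid this difficulty by comparing the reflected action with the free one, up to an error cubic in time. The last step of our proof of Theorem~\ref{thm:bal} uses a comparison of that kind. The other steps deal with trajectories that leave the boundary transversally, for which such a comparison is not available.

\subsection{Organization of the paper}

Section~\ref{sec:sol} defines solutions and studies the effective flux limiter. Optimal trajectories are constructed in Section~\ref{sec:cal}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:bal} and Corollary~\ref{cor:neu} in Section~\ref{sec:bal}, and Theorem~\ref{thm:opt} in Section~\ref{sec:opt}.

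\subsection{Notation}

The minimizer of $r\mapsto H_i(X,p',r)$ is $\pi_i^0(X,p')$, so that $H_i^-(X,p',r)=H_i(X,p',\min(r,\pi^0_i))$. For $\lambda\ge m_i$, the largest solution $r$ of $H_i(X,p',r)=\lambda$ is $\pi_i^+(\lambda)$; the other arguments are omitted.

The geodesic distance of $J$ is $\dist$. The subscripts $t$ and $z$ on a vector denote its time and normal components. A vector $k$ is \emph{tangential} if $k_z=0$, and in that case $X+k$ is defined for every $X\in\R\times J$.

We fix $K$ such that $|u_t|,|Du|\le K$. The letters $C$ and $c$ denote positive constants that depend only on the quantities listed in the theorem being proved. Since $u$ is Lipschitz, it is enough to prove the estimates for $|k|\le c$.

\section{Relaxed solutions and the effective flux limiter}\label{sec:sol}

\subsection{Solutions}

A \emph{test function} is a continuous function on $Q_1$ that is $C^1$ on each $Q^i_1$.

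\begin{defn}[\cite{IM1,IM2,IN}]
Let $u$ be a Lipschitz viscosity solution of \eqref{eq:hj} in the open branches.
\begin{enumerate}[i)]
\item $u$ is a \emph{(relaxed) solution} of \eqref{eq:hj}, \eqref{eq:B} if, whenever a test function $\varphi$ touches $u$ from above (resp.\ below) at a point of $Q_1^0$, at least one of the numbers
\[ B(y,-\varphi_t,D'\varphi,\partial_1\varphi,\dots,\partial_N\varphi),\qquad \varphi_t+H_i(y,0,D'\varphi,\partial_i\varphi)\quad(1\le i\le N) \]
is $\le0$ (resp.\ $\ge0$) at that point.
\item $u$ is a \emph{(flux-limited) solution} of \eqref{eq:hj}, \eqref{eq:A} if, in the same situation, the left side of \eqref{eq:A} evaluated on $\varphi$ is $\le0$ (resp.\ $\ge0$).
\end{enumerate}
\end{defn}

We need the critical slope lemmas of \cite{IM1}, in the multi-dimensional form of \cite[Lemmas~3.4 and 3.5]{IN}. They are local statements. For Lipschitz solutions they read as follows.

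\begin{lem}[Critical slopes]\label{lem:slope}
Let $u$ be a Lipschitz solution of \eqref{eq:hj} and let $\psi(y)$ be smooth with $\psi(y_0)=u(y_0,0)$. Put $\lambda=-\psi_t(y_0)$ and $p'=D'\psi(y_0)$.
\begin{enumerate}[i)]
\item Suppose $\psi\ge u(\cdot,0)$ near $y_0$. Let $\underline r_i$ be the infimum of the $r$ such that $\psi+rz\ge u$ near $(y_0,0)$ in $Q^i_1$. Then $H_i(y_0,0,p',\underline r_i)\le\lambda$.
\item Suppose $\psi\le u(\cdot,0)$ near $y_0$. Let $\overline r_i$ be the supremum of the $r$ such that $\psi+rz\le u$ near $(y_0,0)$ in $Q^i_1$. Then $H_i(y_0,0,p',\overline r_i)\ge\lambda$.
\end{enumerate}
\end{lem}

\subsection{Regularity of the effective flux limiter}

We define
\begin{equation}\label{eq:AB}
A_B(y,p')=\min\big\{\lambda:\ \exists\, r\in\R^N,\ \max_iH_i(y,0,p',r_i)\le\lambda,\ B(y,\lambda,p',r)\le0\big\}.
\end{equation}
By (B2), $B(y,0,p',r)\le0$ when all $r_i$ are large. Hence the set in \eqref{eq:AB} is non-empty and $A_B$ is bounded above on bounded sets. By coercivity the minimum is attained, and $A_B\ge A_0$. By (B2) again, we can take $r_i=\pi_i^+(A_B)$, so that
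\begin{equation}\label{eq:Bneg}
B\big(y,A_B,p',\pi_1^+(A_B),\dots,\pi_N^+(A_B)\big)\le0.
\end{equation}
This is the effective flux limiter of \cite{IN}, written as the value of a minimization problem.

\begin{prop}\label{prop:AB}
Under \emph{(H)} and \emph{(B)}, the function $A_B$ satisfies \emph{(A)}.
\end{prop}

\begin{proof}
Superlinearity follows from $A_B\ge A_0$. Let $|p'|\le R$. If $(y,p')$ is moved by a distance $\Delta$, an optimal pair $(\lambda,r)$ becomes admissible again after adding $M\Delta$ to each $r_i$ and $M'\Delta$ to $\lambda$, with $M$ and then $M'$ large. So $A_B$ is Lipschitz on bounded sets.

To prove \eqref{eq:reg}, take $(y_\pm,p'_\pm)$ and let $\lambda_\pm=A_B(y_\pm,p'_\pm)$ and $r_{i,\pm}=\pi_i^+(\lambda_\pm)$. Put $e=[y]^{1+\theta}$ and $e_i=[p']^2+[r_i]^2$. Since $\lambda_\pm=H_1(y_\pm,0,p'_\pm,r_{1,\pm})$, we have $[\lambda]\le C(\sqrt e+\sqrt{e_1})$. Therefore (H) and (B3) give
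\[ H_i(\bar y,0,\bar p',\bar r_i)\le\bar\lambda-ce_i+Ce,\qquad B(\bar y,\bar\lambda,\bar p',\bar r)\le Ce+C\sqrt e\sum_i\sqrt{e_i}. \]
For $0<\eps\le1$ and $M,M'>0$, set
\[ \hat r_i=\bar r_i+\eps e_i+Me,\qquad \hat\lambda=\bar\lambda-\eps^2[p']^2+M'e. \]
Then, with $C$ independent of $\eps$, $M$ and $M'$,
\begin{align*}
H_i(\bar y,0,\bar p',\hat r_i)&\le\bar\lambda-(c-C\eps)e_i+C(M)e,\\
B(\bar y,\hat\lambda,\bar p',\hat r)&\le Ce+C\sqrt e\sum_i\sqrt{e_i}+C\eps^2[p']^2-b\eps\sum_ie_i-bMe.
\end{align*}
Fix $\eps$ so that $\eps^2\le c-C\eps$ and $C\eps\le b/2$. By Young's inequality, the second right side is non-positive for $M$ large. With $M'=C(M)$, the first one is at most $\hat\lambda$. Hence $A_B(\bar y,\bar p')\le\hat\lambda$, which is \eqref{eq:reg}.
\end{proof}

\subsection{Reduction to the flux limiter}

From now on, $u$ is as in Theorem~\ref{thm:main}, and we put $A=A_B$ in the case of \eqref{eq:B}. The junction condition will be used only through the next proposition. It is a local version, for Lipschitz solutions, of the reduction in \cite{IM1,IN}.

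\begin{prop}\label{prop:red}
\begin{enumerate}[i)]
\item The trace of $u$ satisfies $u_t+A(y,D'u)\le0$ a.e.\ in $Q^0_1$.
\item Let $\psi(y)$ be smooth, $\lambda=-\psi_t(y_0)$ and $p'=D'\psi(y_0)$. Suppose that $A(y_0,p')<\lambda$ and $H_i(y_0,0,p',q_i)<\lambda$ for all $i$. Then the function equal to $\psi+q_iz$ in each branch does not touch $u$ from below at $(y_0,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
For i), it is enough to show that $\lambda\ge A(y_0,p')$ whenever a smooth $\psi$ touches the trace from above at $y_0$. In the case of \eqref{eq:A}, we obtain i) by testing with $\psi+Kz$, and ii) follows from $H_i^-\le H_i$. We turn to \eqref{eq:B}.

i) By Lemma~\ref{lem:slope}, $\lambda\ge A_0$ and $\underline r_i\le\pi_i^+(\lambda)$. So $\psi+(\pi_i^+(\lambda)+\eps)z$ touches $u$ from above, and all $H_i$ exceed $\lambda$ at these slopes. Hence $B\le0$ at these slopes. Letting $\eps\to0$ gives $A_B\le\lambda$.

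ii) Suppose that the function touches $u$ from below. Then $\overline r_i\ge q_i$, and Lemma~\ref{lem:slope} forces $\overline r_i\ge\pi_i^+(\lambda)>\pi_i^+(A_B)$. Choose $r_i$ strictly between $\pi_i^+(A_B)$ and $\pi_i^+(\lambda)$. Then $\psi+r_iz$ touches $u$ from below and $H_i(y_0,0,p',r_i)<\lambda$ for all $i$. Moreover $B(y_0,\lambda,p',r)<0$ by (B2) and \eqref{eq:Bneg}. This contradicts the definition of a solution.
\end{proof}

\section{Calibrated curves}\label{sec:cal}

\subsection{The action}

Put $H_0=A$. For $0\le j\le N$, let $L_j(X,v)=\sup_p\,(p\cdot v-H_j(X,p))$, where $p,v\in\R^d$ if $j=0$. For bounded $v$ the maximizer $p=D_vL_j$ is bounded, and $L_j$ is Lipschitz in $(X,v)$. By \eqref{eq:reg}, for bounded $p$ and $\tilde p$,
\begin{equation}\label{eq:strong}
H_j(X,\tilde p)\ge H_j(X,p)+v\cdot(\tilde p-p)+c|\tilde p-p|^2\quad\text{if }v\in\partial_pH_j(X,p).
\end{equation}
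So $L_j$ is $C^{1,1}$ in $v$ on bounded sets, uniformly in $X$. Applying \eqref{eq:reg} to the maximizers $p_\pm$ for $(X_\pm,v_\pm)$, and using $[p][v]\le c[p]^2+C[v]^2$, we get
\begin{equation}\label{eq:Lsc}
L_j(X_+,v_+)+L_j(X_-,v_-)-2L_j(\bar X,\bar v)\le C\big([v]^2+[X]^{1+\theta}\big).
\end{equation}
Since $A\ge m_i$ on $\Gamma$, we also have
\begin{equation}\label{eq:L0}
L_0(y,v')\le L_i\big((y,0),(v',0)\big).
\end{equation}

Let $\xi=(\xi',z):[a,b]\to J$ be absolutely continuous, with graph $\Xi(s)=(s,\xi(s))$ in $Q_1$. Put $j(s)=0$ if $\xi(s)\in\Gamma$, and $j(s)=i$ if $\xi(s)\in J_i\setminus\Gamma$. The components of $\{j\ne0\}$ are the \emph{excursions} of $\xi$. Almost everywhere on $\{j=0\}$ we have $\dot z=0$. The \emph{action} of $\xi$ is
\[ S(\xi)=\int_a^bL_{j(s)}(\Xi,\dot\xi)\,ds. \]
For $R\ge K+1$, we define $L_j^R\le L_j$ and $S^R$ in the same way, with the supremum restricted to $|p|\le R$. There is $\Lambda\ge1$, independent of $R$, such that
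\begin{equation}\label{eq:Lam}
L_j^R(X,v)\ge K(1+|v|)+|v|-\Lambda.
\end{equation}

\begin{lem}\label{lem:dom}
For every such curve, $\frac d{ds}u(\Xi)\le L^R_{j(s)}(\Xi,\dot\xi)$ a.e. In particular $u(\Xi(b))-u(\Xi(a))\le S(\xi)$.
\end{lem}

\begin{proof}
As in \cite{BBC}, we mollify in the tangential variables only, at scale $\eps$. By Jensen's inequality and Proposition~\ref{prop:red}, the result $u^\eps$ satisfies $u^\eps_t+H_j(X,Du^\eps)\le C\eps$. This holds a.e.\ in the branches for $j\ge1$, and everywhere on $\Gamma$, with $D'u^\eps$, for $j=0$.

The trace of $u^\eps$ is smooth and $u^\eps$ is Lipschitz. So, a.e.\ on $\{j=0\}$,
\[ \tfrac d{ds}u^\eps(\Xi)=u^\eps_t+D'u^\eps\cdot\dot\xi'\le L_0^R(\Xi,\dot\xi)+C\eps. \]
On compact subintervals of an excursion, a further mollification in $z$ gives the same bound with $L_i^R$. Integrate over any subinterval of $[a,b]$ and let $\eps\to0$.
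\end{proof}

A curve is \emph{calibrated} if $u(\Xi(b))-u(\Xi(a))=S(\xi)$. Its restrictions are then calibrated as well, and it minimizes the action among curves with the same endpoints.

\subsection{Existence of calibrated curves}

\begin{prop}\label{prop:cal}
Let $T_0=1/(16\Lambda)$. For each $X=(t,x)\in Q_{3/4}$ there is a $\Lambda$-Lipschitz calibrated curve $\xi:[t-T_0,t]\to J$ with $\xi(t)=x$.
\end{prop}

\begin{proof}
Let $\mathcal Q$ be the closure of $Q_{7/8}$. Let $\partial_p\mathcal Q$ be the part of $\mathcal Q$ where $t=-7/8$, $|x'|=7/8$ or $z=7/8$. For $X\in\mathcal Q$, set
\[ U(X)=\inf\big\{u(\Xi(a))+S^R(\xi)\big\}, \]
the infimum being over curves $\xi:[a,t]\to J$, $a\le t$, whose graph lies in $\mathcal Q$ and joins $\partial_p\mathcal Q$ to $X$. The large constant $R$ is fixed in Step~3. By Lemma~\ref{lem:dom}, $U\ge u$, with equality on $\partial_p\mathcal Q$.

\emph{Step 1: $U$ is a Lipschitz subsolution.} We have $\big|L_j^R-R|v|\big|\le C_R$. Ending a curve with a very fast geodesic shows that $U(t,\cdot)$ is $R$-Lipschitz. Waiting gives $U(t+h,x)\le U(t,x)+Ch$.

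Conversely, consider a competitor for $(t+h,x)$. We cut it at time $t$ or, if it starts later, we use its starting point on the lateral boundary. In both cases its cost is at least $U(t,\tilde x)+R\dist(\tilde x,x)-Ch$ for some $\tilde x$. This is at least $U(t,x)-Ch$. So $U$ is Lipschitz.

Appending short segments gives $U_t+DU\cdot v\le L^R_i(X,v)$ for all $v$ at points of differentiability. By convex duality, $U_t+H_i(X,DU)\le0$ a.e. In the same way, the trace of $U$ satisfies $U_t+A(y,D'U)\le0$ a.e.

\emph{Step 2: $U=u$.} Otherwise, for small $\eta>0$, the function $U-\eta/(\frac78-t)-u$ has a positive maximum, attained only in a compact subset of $Q_{7/8}$. Let $U^\eps$ be the tangential mollification of $U$ and put $\Psi=U^\eps-\eta/(\frac78-t)$. For small $\eps$, the function $\Psi-u$ has a local maximum at some $X_0\in Q_{7/8}$. Moreover there is $\eta'>0$ such that, near $X_0$, we have $\Psi_t+H_j(X,D\Psi)\le-2\eta'$ in the same sense as in Lemma~\ref{lem:dom}.

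Suppose $X_0\notin Q_1^0$. We make the maximum strict by a small quadratic perturbation and mollify in all variables. This gives a smooth strict subsolution that touches $u$ from below up to a constant, which is impossible.

Suppose $X_0=(y_0,0)$. Let $\psi=\Psi(\cdot,0)$, $\lambda=-\psi_t(y_0)$ and $p'=D'\psi(y_0)$. Then $A(y_0,p')<\lambda$. Since $D_y\Psi$ is continuous,
\[ H_i(X_0,p',\partial_z\Psi(X))\le\lambda-\eta'\quad\text{for a.e.\ $X\in Q^i_1$ near $X_0$.} \]
Let $q_i$ be the smallest number with $H_i(X_0,p',q_i)\le\lambda-\eta'$. Then $\psi+q_iz\le\Psi$ near $X_0$. Up to a constant, this function touches $u$ from below, which contradicts Proposition~\ref{prop:red}.

\emph{Step 3: passage to the limit.} Let $\xi_n$ be a minimizing sequence for $U(X)=u(X)$. The integral of $L^R_{j}(\Xi_n,\dot\xi_n)-\frac d{ds}u(\Xi_n)$ tends to $0$. By Lemma~\ref{lem:dom} and \eqref{eq:Lam}, this integrand is at least $(|\dot\xi_n|-\Lambda)_+$. Hence $\xi_n$ is defined on $[t-T_0,t]$ for large $n$, and we restrict it to this interval.

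Embed $J$ in $\R^{d+N}$ by giving each branch its own normal coordinate. Along a subsequence, $\xi_n$ converges uniformly to a $\Lambda$-Lipschitz curve $\xi$, and $\dot\xi_n\rightharpoonup\dot\xi$ weakly in $L^1$. Also $S^R(\xi_n)\to u(X)-u(\Xi(t-T_0))$. It remains to show that $S(\xi)\le\lim S^R(\xi_n)$.

Define $P(s)=(p',r_1,\dots,r_N)$ as follows. If $j(s)=i\ge1$, take $(p',r_i)=D_vL_i(\Xi,\dot\xi)$, and let the other $r_l$ be $0$. If $j(s)=0$, take $p'=D_vL_0(\Xi,\dot\xi)$ and $r_l=\pi^0_l(\Xi,p')$ for all $l$. Then $P$ is bounded independently of $R$, and we choose $R\ge\sup|P|$.

Let $E_n(s)=H_l(\Xi_n,p',r_l)$ if $\xi_n(s)\in J_l\setminus\Gamma$, and $E_n(s)=A(\Xi_n,p')$ if $\xi_n(s)\in\Gamma$. Define $E(s)$ in the same way from $\xi$. The $E_n$ are bounded, and $\limsup E_n\le E$ a.e.\ because $m_l\le A$ on $\Gamma$. By Fatou's lemma,
\[ \lim S^R(\xi_n)\ge\liminf\int(P\cdot\dot\xi_n-E_n)\,ds\ge\int(P\cdot\dot\xi-E)\,ds=S(\xi).\qedhere \]
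\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Put $\alpha=(1+\theta)/2$. Then $\kappa_\theta=(2+2\alpha)/(2+\alpha)$.

\subsection{Tangential semiconcavity}

\begin{prop}\label{prop:tan}
If $k$ is tangential and $X\pm k\in Q_{3/4}$, then
\[ u(X+k)+u(X-k)-2u(X)\le C|k|^{1+\alpha}. \]
\end{prop}

\begin{proof}
Write $k=(a,h)$, with $a$ the time component and $h$ the space component. Let $\delta=T_0|k|^{1-\alpha}$. We may assume $|k|\le\delta/2$ and $\delta\le T_0$. Let $\xi$ be a calibrated curve ending at $X$, and let $\chi(s)=(s-t+\delta)/\delta$.

For $s\in[t-\delta,t]$, the points $X_\pm(s)=\Xi(s)\pm\chi(s)k$ describe the graphs of two curves that join $\Xi(t-\delta)$ to $X\pm k$. These points lie in the same open branch as $\Xi(s)$, or on $\Gamma$ if $\Xi(s)$ does. The velocities are
\[ v_\pm=\frac{\dot\xi\pm h/\delta}{1\pm a/\delta},\qquad\text{so that}\quad [v]\le C\frac{|k|}\delta,\quad|\bar v-\dot\xi|\le C\frac{|k|^2}{\delta^2}. \]
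Write $L=L_{j(s)}$ and $L_\pm=L(X_\pm,v_\pm)$. By Lemma~\ref{lem:dom}, the second difference is at most the integral over $[t-\delta,t]$ of
\begin{multline*}
(1+a/\delta)L_++(1-a/\delta)L_--2L(\Xi,\dot\xi)\\
=\big(L_++L_--2L(\Xi,\bar v)\big)+2\big(L(\Xi,\bar v)-L(\Xi,\dot\xi)\big)+\frac a\delta(L_+-L_-).
\end{multline*}
By \eqref{eq:Lsc} and the Lipschitz bound on $L$, this is at most $C(|k|^2/\delta^2+|k|^{2\alpha})$. Multiplying by $\delta$ gives the result.
\end{proof}

We also need a standard property of semiconcave functions.

\begin{lem}\label{lem:super}
Let $f$ be $\kappa$-semiconcave in an open convex set, with $1<\kappa\le2$. Suppose that a differentiable function with gradient $q$ at $Y$ touches $f$ from below at $Y$. Then $f(Y+h)\le f(Y)+q\cdot h+C|h|^\kappa$.
\end{lem}

\begin{proof}
Let $g(h)=f(Y+h)-f(Y)-q\cdot h$. Iterating $g(h)\le2g(h/2)+C|h|^\kappa$ gives
\begin{equation}\label{eq:dyadic}
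g(h)\le2^ng(2^{-n}h)+C'|h|^\kappa\quad\text{for all }n.
\end{equation}
Moreover $g(2^{-n}h)\le-g(-2^{-n}h)+C|2^{-n}h|^\kappa\le o(2^{-n})$.
\end{proof}

\subsection{From the trace to the branches}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\pm k\in Q^i_{1/2}$, with $X=(t,x)$ and $|k|$ small. If $z=0$, then $k$ is tangential, and Proposition~\ref{prop:tan} applies since $\kappa_\theta\le1+\alpha$. So assume $z>0$, and set
\[ \delta=|k|^{2/(2+\alpha)},\qquad\text{so that}\quad\delta^2\le\delta^{1+\alpha}=|k|^2/\delta=|k|^{\kappa_\theta}. \]
We construct a covector $P$, depending only on $X$ and $\delta$, such that
\begin{equation}\label{eq:goal}
u(X+k)\le u(X)+P\cdot k+C\delta^{1+\alpha}.
\end{equation}
Adding the same inequality for $-k$ then proves the theorem.

\emph{Step 1: freezing the coefficients.} For $\tau>0$ and $v\in\R^{d+1}$, let
\[ \ell(\tau,\tau v)=\tau\big(L_i(X,v)-C_1\delta\big). \]
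Let $\Sigma$ be the set of points $Y=X-\tau(1,v)\in\R\times J_i$ with $0<\tau\le\delta$ and $|v|\le\Lambda+2$, such that $\tau=\delta$ or $Y\in Q_1^0$. It is compact because $z>0$.

Follow a calibrated curve backwards from $X$ until it meets $\Gamma$ or reaches the time $t-\delta$. If $C_1$ is large enough, Jensen's inequality shows that the point $Y$ reached in this way satisfies
\begin{equation}\label{eq:Y}
u(Y)+\ell(X-Y)\le u(X).
\end{equation}
From now on, $Y=X-\tau(1,v)$ denotes a minimizer of the left side over $\Sigma$. It satisfies \eqref{eq:Y}. By \eqref{eq:Lam}, this implies $|v|\le\Lambda+C_1\delta\le\Lambda+1$.

Let $P=D\ell(1,v)$. By homogeneity, $\ell(X-Y)=P\cdot(X-Y)$. Suppose that
\[ X+k-\tilde Y=\tilde\tau(1,\tilde v),\qquad\tilde Y\in\R\times J_i,\quad0\le\tilde\tau\le2\delta,\quad|\tilde v|\le C. \]
We apply Lemma~\ref{lem:dom} to the segment from $\tilde Y$ to $X+k$, using \eqref{eq:L0} if it lies in $\Gamma$. Since $L_i$ is Lipschitz in $X$ and $C^{1,1}$ in $v$, we obtain
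\[ u(X+k)\le u(\tilde Y)+P\cdot(X+k-\tilde Y)+C\tilde\tau|\tilde v-v|^2+C\delta^2. \]
Together with \eqref{eq:Y}, this gives
\begin{equation}\label{eq:seg}
u(X+k)-u(X)-P\cdot k\le\big(u(\tilde Y)-u(Y)-P\cdot(\tilde Y-Y)\big)+C\tilde\tau|\tilde v-v|^2+C\delta^2.
\end{equation}

\emph{Step 2: the case $\tau=\delta$.} Take $\tilde Y=Y$. Then $|\tilde v-v|\le C|k|/\delta$, and \eqref{eq:seg} gives \eqref{eq:goal}.

\emph{Step 3: the case $\tau<\delta$.} Now $Y\in Q^0_{3/4}$, and $Y$ is an unconstrained local minimizer of $u+\ell(X-\cdot)$ on $Q^0_{3/4}$. So the trace of $u$ is touched from below at $Y$ by a differentiable function whose gradient is the tangential part of $P$. By Proposition~\ref{prop:tan} and Lemma~\ref{lem:super}, the bracket in \eqref{eq:seg} is at most $C|\tilde Y-Y|^{1+\alpha}\le C\delta^{1+\alpha}$, provided that $\tilde Y\in Q^0_{3/4}$.

Write $v=(v',w)$, where $w=z/\tau>0$. We take $\tilde v=(v',\tilde w)$ with $\tilde\tau\tilde w=z+k_z$, which puts $\tilde Y$ in $Q^0_{3/4}$. There are two cases.
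\begin{itemize}
\item If $w\delta\ge|k|$, choose $\tilde w=w$. Then $\tilde\tau=\tau+k_z/w\in[0,2\delta]$ and $\tilde v=v$.
\item If $w\delta<|k|$, choose $\tilde\tau=\delta$. Then $w$ and $\tilde w$ lie in $[0,2|k|/\delta]$, so $\tilde\tau|\tilde v-v|^2\le4|k|^2/\delta$.
\end{itemize}
In both cases \eqref{eq:seg} gives \eqref{eq:goal}.
\end{proof}

\section{Balanced junctions}\label{sec:bal}

In this section the assumptions of Theorem~\ref{thm:bal} are in force. All statements about momenta refer to bounded sets.

\subsection{Structure of the Hamiltonians}

Since the junction is balanced, the $m_i$ define a single function $m(X,p')$ on $Q_1\times\R^d$, equal to $A_0$ on $\Gamma$. For $0\le j\le N$, write
\[ H_j=m+G_j^2,\qquad G_j\ge0. \]

\begin{lem}\label{lem:G}
The functions $\pi_i^0$, $m$, $D_{p'}m$ and $G_0,\dots,G_N$ are Lipschitz. If $v\in\partial_pH_j(X,p)$, then
\begin{equation}\label{eq:v}
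|v-(D_{p'}m,0)|\le CG_j.
\end{equation}
For $j\ge1$, the three quantities $G_j$, $|r-\pi_j^0|$ and $|v_z|$ are comparable.
\end{lem}

\begin{proof}
For $i\ge1$, the function $\partial_rH_i$ is Lipschitz and strongly increasing in $r$. So $\pi_i^0$ is Lipschitz, and so is $D_{p'}m=D_{p'}H_i(X,p',\pi^0_i)$. The comparability also follows.

We have $G_i^2=\int_{\pi_i^0}^r\partial_rH_i(X,p',s)\,ds$. When $(X,p)$ moves by a distance $\Delta$, this quantity changes by at most $C\Delta(G_i+\Delta)$. Hence $G_i$ is Lipschitz.

In the case of \eqref{eq:A}, $G_0$ is Lipschitz by assumption. In the case of \eqref{eq:B}, fix $(y,p')$ and let $\lambda=A_B(y,p')$, $r_i=\pi_i^+(\lambda)$ and $\gamma=G_0(y,p')$. Then $G_i(y,0,p',r_i)=\gamma$ for all $i$. For $(\tilde y,\tilde p')$ at distance $\Delta\le1$ from $(y,p')$, put
\[ \tilde r_i=r_i+M\Delta,\qquad\tilde\lambda=m(\tilde y,0,\tilde p')+(\gamma+M'\Delta)^2\ge\lambda-C\Delta. \]
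By (B1), (B2) and \eqref{eq:Bneg}, $B(\tilde y,\tilde\lambda,\tilde p',\tilde r)\le0$ for $M$ large, whatever $M'\ge0$. Since $G_i$ is Lipschitz, $H_i(\tilde y,0,\tilde p',\tilde r_i)\le\tilde\lambda$ for $M'$ large. Thus $G_0(\tilde y,\tilde p')\le\gamma+M'\Delta$, and $G_0$ is Lipschitz.

Finally, the one-sided directional derivatives of $G_j^2$ are bounded by $CG_j$. This gives \eqref{eq:v}.
\end{proof}

\subsection{Momenta along calibrated curves}

Let $\xi$ be given by Proposition~\ref{prop:cal}. With $j=j(s)$, define for a.e.\ $s$
\[ p(s)=D_vL_j(\Xi,\dot\xi),\qquad E(s)=H_j(\Xi,p(s)),\qquad\gamma(s)=G_j(\Xi,p(s)). \]
Then $L_j(\Xi,\dot\xi)=p\cdot\dot\xi-E$ and $\dot\xi\in\partial_pH_j(\Xi,p)$. The velocity may jump when the curve meets $\Gamma$, but the following quantities do not.

\begin{lem}\label{lem:mom}
After modification on a null set, $p'$, $E$ and $\gamma$ are $C$-Lipschitz on the whole interval. On each excursion, $p$ and $\dot\xi$ are $C$-Lipschitz.
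\end{lem}

\begin{proof}
Let $\phi$ be a smooth, compactly supported function of $s$ whose values are tangential space vectors. Since $\xi$ minimizes the action,
\[ 0\le S(\xi+\eps\phi)-S(\xi)\le\eps\int p'\cdot\dot\phi+C|\eps|\int|\phi|+O(\eps^2). \]
Hence $|\int p'\cdot\dot\phi|\le C\int|\phi|$, which means that $p'$ is $C$-Lipschitz. For scalar $\phi$, the graphs $s\mapsto(s+\eps\phi(s),\xi(s))$ give in the same way $|\int E\dot\phi|\le C\int|\phi|$. Inside an excursion, normal variations are allowed too. So $p$ and $\dot\xi=D_pH_i(\Xi,p)$ are $C$-Lipschitz there.

It follows that $\gamma^2=E-m(\Xi,p')$ is Lipschitz. On an excursion, $\gamma=G_i(\Xi,p)$ is $C$-Lipschitz. On $\{j=0\}$, the function $\gamma^2$ agrees a.e.\ with the square of the $C$-Lipschitz function $s\mapsto G_0(s,\xi'(s),p'(s))$. The derivatives of these two squares therefore agree a.e.\ on that set. Thus $|(\gamma^2)'|\le C\gamma$ a.e.\ on the whole interval. So $\sqrt{\gamma^2+\eps}$ is $C$-Lipschitz for every $\eps>0$, and the same holds for $\gamma$.
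\end{proof}

\subsection{Proof of Theorem~\ref{thm:bal}}

Let $X_0\pm k\in Q^i_{1/2}$, with $X_0=(t_0,x_0)$. If $x_0\in\Gamma$, Proposition~\ref{prop:tan} with $\alpha=1/2$ applies. So assume $x_0\notin\Gamma$, and let $\xi$ be a calibrated curve ending at $X_0$. It is $C^{1,1}$ near $t_0$.

\emph{Step 1: normalization.} We make three changes of unknown.
\begin{itemize}
\item Subtracting $p'(t_0)\cdot x'$ from $u$, we arrange that $p'(t_0)=0$.
\item Let $V=(D_{p'}m(X_0,0),0)$. We replace $u(t,x)$ by $u(t,x+(t-t_0)V)$, which subtracts $V\cdot p$ from all Hamiltonians. Then $D_{p'}m(X_0,0)=0$.
\item Extend $\xi$ by $\xi(s)=x_0$ for $s>t_0$. We add to $u$ a primitive of the Lipschitz function $t\mapsto m(t,\xi(t),0)$, and subtract this function from all Hamiltonians. Then $m(s,\xi(s),0)=0$ for all $s$.
\end{itemize}
These changes preserve calibration and Lemmas~\ref{lem:dom}, \ref{lem:G} and \ref{lem:mom} in a neighbourhood of $X_0$ of fixed size, with comparable constants. They replace $k$ by a vector of comparable length, and they alter the second difference by $O(|k|^2)$.

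Put $\delta=|k|^{1/2}$ and $\rho=\gamma(t_0)+\delta$. We shall find a covector $P$, depending only on $X_0$ and $\delta$, such that
\begin{equation}\label{eq:goal2}
u(X_0+k)\le u(X_0)+P\cdot k+C\delta^3.
\end{equation}
As before, adding the same inequality for $-k$ proves the theorem.

On $[t_0-4\delta,t_0]$ we have $|p'|\le C\delta$ and $|D_{p'}m(\Xi,p')|\le C\delta$. Hence $|m(\Xi,p')|\le C\delta^2$. With Lemma~\ref{lem:mom} and \eqref{eq:v}, we obtain on this interval
\begin{equation}\label{eq:win}
\gamma+|\dot\xi|\le C\rho,\qquad|E|\le C\rho^2,\qquad|E-E(t_0)|\le C\rho\delta.
\end{equation}
The extended curve is therefore $C\rho$-Lipschitz for $s\ge t_0-4\delta$.

\emph{Step 2: a perturbation inequality.} Let $\tilde X=\Xi(s)+(a,h)$, with $|a|\le\delta$ and $|h|\le C\delta^2$. We assume that $\tilde X\in Q^j_1$, where $j=j(s)$. We claim that for bounded $\tilde v$,
\begin{equation}\label{eq:pert}
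L_j(\tilde X,\tilde v)\le p(s)\cdot\tilde v-E(s)+C\big(|\tilde v-\dot\xi(s)|^2+\rho|a|+|h|\big).
\end{equation}
This is claimed for a.e.\ $s\in[t_0-2\delta,t_0]$ and for $s=t_0$.

Let $\tilde p=D_vL_j(\tilde X,\tilde v)$ and $\Delta=|a|+|h|$. Since $D_{p'}m$ and $G_j$ are Lipschitz and $m(\Xi,0)=0$,
\[ H_j(\tilde X,\tilde p)\ge H_j(\Xi,\tilde p)+m(\tilde X,0)-C\Delta\big(|\tilde p'|+G_j(\Xi,\tilde p)\big). \]
The last bracket is at most $C(\rho+|\tilde p-p|)$. Comparing $\tilde X$ with $\Xi(s+a)$ gives $|m(\tilde X,0)|\le C(\rho|a|+|h|)$. By \eqref{eq:strong},
\[ H_j(\Xi,\tilde p)\ge E+\dot\xi\cdot(\tilde p-p)+c|\tilde p-p|^2. \]
Inserting these bounds in $L_j(\tilde X,\tilde v)=\tilde p\cdot\tilde v-H_j(\tilde X,\tilde p)$, we get
\[ L_j(\tilde X,\tilde v)\le p\cdot\tilde v-E+|\tilde p-p|\big(|\tilde v-\dot\xi|+C\Delta\big)-c|\tilde p-p|^2+C(\rho|a|+|h|). \]
Young's inequality gives \eqref{eq:pert}, because $\Delta^2\le C(\rho|a|+|h|)$.

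\emph{Step 3: an improved tangential estimate.} Let $P_0=(-E(t_0),p(t_0))$ and $t_1\in[t_0-\delta,t_0]$. Let $W=(a,h)$ be tangential, with
\begin{equation}\label{eq:W}
|a|\le\delta/2,\qquad\rho|a|+|h|\le C\delta^2.
\end{equation}
We claim that
\begin{equation}\label{eq:imp}
u(\Xi(t_1)+W)\le u(\Xi(t_1))+P_0\cdot W+C\delta^3.
\end{equation}
Consider the graph $\Xi+\chi W$ on $[t_1-\delta,t_1]$, where $\chi$ is affine and goes from $0$ to $1$. Its velocity is $\tilde v=(\dot\xi+h/\delta)/(1+a/\delta)$, and $|\tilde v-\dot\xi|\le C\delta$ by \eqref{eq:win} and \eqref{eq:W}. By \eqref{eq:pert}, its action exceeds that of $\xi$ on the same interval by at most
\[ \frac1\delta\int_{t_1-\delta}^{t_1}(p'\cdot h-Ea)\,ds+C\delta^3\le P_0\cdot W+C\big(\delta|h|+\rho\delta|a|+\delta^3\big). \]
Lemma~\ref{lem:dom} now gives \eqref{eq:imp}.

\emph{Step 4: the transversal case $\gamma(t_0)\ge M\delta$.} Here $M\ge1$ is a large constant. We prove \eqref{eq:goal2} with $P=P_0$.

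Let $w=\dot z(t_0)$ and $\sigma=k_z/w$. By Lemma~\ref{lem:G}, $|w|\ge c\rho\ge cM\delta$. Hence $\rho|\sigma|\le C\delta^2$. We fix $M$ so large that $|\sigma|\le\delta/8$, and that $|\dot z-w|\le|w|/2$ on the part of the last excursion contained in $[t_0-\delta,t_0]$.

Suppose $\sigma\ge0$. The vector $W=k-\sigma(1,\dot\xi(t_0))$ is tangential and satisfies \eqref{eq:W}. The segment from $X_0+W$ to $X_0+k$ has velocity $\dot\xi(t_0)$, and lies in the open branch except possibly for its endpoint. By \eqref{eq:pert} with $s=t_0$, its action is at most $P_0\cdot(k-W)+C\delta^3$. Adding \eqref{eq:imp} with $t_1=t_0$ gives \eqref{eq:goal2}.

Suppose $\sigma<0$. Followed backwards from $t_0$, the height $z(s)$ moves towards $z(t_0)+k_z\ge0$ at speed at least $|w|/2$, as long as it is positive. So it reaches this value at some $t_1\in[t_0-2|\sigma|,t_0]$, and $(t_1,t_0]$ lies in the last excursion. The vector $W=X_0+k-\Xi(t_1)$ is tangential and satisfies \eqref{eq:W}. By Lemma~\ref{lem:mom} and \eqref{eq:win},
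\[ u(X_0)-u(\Xi(t_1))=\int_{t_1}^{t_0}(p\cdot\dot\xi-E)\,ds=P_0\cdot(X_0-\Xi(t_1))+O(|\sigma|\rho\delta). \]
The error is $O(\delta^3)$, so \eqref{eq:imp} again gives \eqref{eq:goal2}.

\emph{Step 5: the grazing case $\gamma(t_0)<M\delta$.} Now $\rho\le C\delta$. Let $\zeta$ be the constant speed geodesic whose graph joins $\Xi(t_0-\delta)$ to $X_0+k$. Both $\zeta$ and $\xi|_{[t_0-\delta,t_0]}$ have speed $O(\delta)$ and stay within $C\delta^2$ of $x_0$.

For $1\le j\le N$, let $X_j$ be the point of the $j$-th branch with the same coordinates as $X_0$, and put $\pi_j=\pi^0_j(X_j,0)$. Define $\Pi:J\to\R$ by $\Pi(x)=\pi_jz$ on $J_j$. At any point $\tilde X\in Q_1^j$ of either graph,
\[ |m(\tilde X,0)|\le C\delta^2,\qquad|D_{p'}m(\tilde X,0)|+|\pi_j^0(\tilde X,0)-\pi_j|\le C\delta. \]
Applying \eqref{eq:strong} at the momentum $(0,\pi_j^0(\tilde X,0))$, we deduce that $L_j(\tilde X,\tilde v)\le\pi_j\tilde v_z+C\delta^2$ for $|\tilde v|\le C\delta$. With \eqref{eq:L0}, this shows that the Lagrangian along $\zeta$ is at most $\frac d{ds}\Pi(\zeta)+C\delta^2$.

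Along $\xi$, we have $p'=O(\delta)$ and $E=O(\delta^2)$. On excursions in $J_j$, the normal momentum is $\pi_j+O(\delta)$ by Lemma~\ref{lem:G}. So the Lagrangian along $\xi$ equals $\frac d{ds}\Pi(\xi)+O(\delta^2)$. The two curves start from the same point, hence
\[ u(X_0+k)-u(X_0)\le S(\zeta)-S(\xi|_{[t_0-\delta,t_0]})\le\pi_ik_z+C\delta^3. \]
This is \eqref{eq:goal2}, and the theorem is proved.\qed

\subsection{Proof of Corollary~\ref{cor:neu}}

Since $u$ is Lipschitz, we may assume that $|h|+\sigma$ is small. At distance at least $\varrho>0$ from $\partial\Omega$, the second difference is at most $C_{\eps,\varrho}(|h|+\sigma)^2$ by the interior estimate \cite[Proposition~2.1]{MN}.

Near a boundary point, we flatten $\partial\Omega$ by a $C^2$ chart $\Phi$, with bounds that are uniform along $\partial\Omega$. After translating and rescaling time, we get \eqref{eq:hj}, \eqref{eq:B} in $Q_1$ with $N=1$. The Hamiltonian is a constant multiple of $H(\Phi,D\Phi^{-T}p)$, and
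\[ B=\big(D\Phi^{-1}\nu(\Phi)\big)\cdot p-g(\Phi). \]
This Hamiltonian is $0$-regular, and its gradient in $p$ is Lipschitz on bounded sets. The function $B$ is affine in $p$ with Lipschitz coefficients, and the coefficient of $r$ is at most $-b<0$. So Theorem~\ref{thm:bal} applies.

Let $X_\pm$ and $X$ be the points $(t\pm\sigma,x\pm h)$ and $(t,x)$ in the new coordinates. The midpoint of $X_\pm$ lies in the closed half-space, at distance $O(|h|^2)$ from $X$. The estimate follows from Theorem~\ref{thm:bal} and the Lipschitz bound on $u$.\qed

\section{Optimality of the exponents}\label{sec:opt}

In this section $d=0$, $A$ is a constant and $\alpha\in[\frac12,1]$. With $t_-=\max(-t,0)$, let
\[ F(t)=-At+\frac{t_-^{1+\alpha}}{1+\alpha},\qquad\lambda(t)=-F'(t)=A+t_-^\alpha. \]
We first construct outgoing waves with trace $F$.

\begin{lem}\label{lem:out}
Let $H(r)$ be $C^2$ and $1$-regular, with minimum $m\le A$ attained at $\pi^0$, and let $L$ be its Legendre transform. For $z>0$, set
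\[ u(t,z)=\min_{\tau>0}\big\{F(t-\tau)+\tau L(z/\tau)\big\}. \]
Then $u$ extends to a $C^1$ solution of $u_t+H(u_z)=0$ in $\{z\ge0\}$, with $u(t,0)=F(t)$ and $u_z(t,0)=\pi^+(\lambda(t))$. If $m=A$, then $u(0,\cdot)$ is not $\kappa$-semiconcave near $z=0$ for any $\kappa>(2+2\alpha)/(2+\alpha)$.
\end{lem}

\begin{proof}
The function in braces is strictly convex in $\tau$ and tends to $+\infty$ as $\tau\to0$ and as $\tau\to\infty$. So the minimizer is unique and $u$ is $C^1$ for $z>0$. With $v=z/\tau>0$, we have
\[ u_t=-\lambda(t-\tau),\qquad u_z=L'(v),\qquad H(L'(v))=\lambda(t-\tau). \]
Thus $u$ solves the equation and $u_z=\pi^+(\lambda(t-\tau))$. The last identity also shows that $\tau$ and $v$ are bounded when $(t,z)$ is bounded.

Let $(t,z)\to(t_0,0)$. The choice $\tau=z$ and the bound $L(v)\ge\pi^0v-m$ show that $u\to F(t_0)$. Suppose that $\tau\to\tau_*>0$ along a subsequence. Then $v\to0$, and
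\[ \lambda(t_0-\tau_*)=m\le A\le\lambda(t_0)\le\lambda(t_0-\tau_*). \]
So in all cases $\lambda(t-\tau)\to\lambda(t_0)$, and $u$ is $C^1$ up to $z=0$.

Let $m=A$ and $g(z)=u(0,z)-\pi^0z$. Then $g(0)=g'(0)=0$. Since $L(v)\ge-A+\pi^0v+cv^2$ for bounded $v$, we have for small $z$
\[ g(z)\ge c\min_{\tau>0}\big(\tau^{1+\alpha}+z^2/\tau\big)\ge cz^{(2+2\alpha)/(2+\alpha)}. \]
On the other hand, $\kappa$-semiconcavity would give $g(z)\le Cz^\kappa$, by \eqref{eq:dyadic}.
\end{proof}

\begin{rem}\label{rem:check}
Let $u$ be $C^1$ in each closed branch and solve \eqref{eq:hj} up to $\Gamma$. Suppose that $\lambda:=-u_t\ge A_B$ and $\partial_1u\le\pi_1^0$ on $\Gamma$. Then $u$ solves \eqref{eq:B}. Indeed, a test function from below has slope $q_1\le\partial_1u$, so $H_1(q_1)\ge\lambda$. A test function from above has slopes $q_i\ge\partial_iu$. If $H_i(q_i)>\lambda$ for all $i$, then $q_i>\pi_i^+(\lambda)$ for all $i$, and $B\le0$ by (B2) and \eqref{eq:Bneg}.
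\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
i) Let $\alpha=(1+\theta)/2$, $A=0$, $B=-r_1-r_2$ and
\[ H_1(t,z,r)=\tfrac12(r^2-1)-\tfrac12(t+z)_-^{1+\theta},\qquad H_2(r)=\tfrac12r^2. \]
These Hamiltonians are $\theta$-regular. We have $A_0=0$, and the choice $r_1=r_2=0$ in \eqref{eq:AB} shows that $A_B=0$. In the first branch take $u=F(t+z)-z$. Then
\[ u_t+H_1=F'+\tfrac12\big((F'-1)^2-1\big)-\tfrac12(F')^2=0,\qquad u_z=F'-1<0. \]
In the second branch take the function of Lemma~\ref{lem:out}. By Remark~\ref{rem:check}, $u$ is a solution. By Lemma~\ref{lem:out}, it is not $\kappa$-semiconcave in $Q^2_{1/2}$ for any $\kappa>\kappa_\theta$.

ii) We look for a solution of the form $p'\cdot x'+u(t,z)$, which reduces the problem to $d=0$. Take $\alpha=1$ and $A=A_B(p')$. In the branches $i\ge2$ we use Lemma~\ref{lem:out}.

Since $A>m_1$, the smaller root $\pi_1^-(\lambda)$ of $H_1=\lambda$ is a $C^2$ function of $\lambda$ near $A$. The datum $F$ is $C^{1,1}$. So the method of characteristics gives a $C^1$ solution of $u_z=\pi^-_1(-u_t)$, $u(t,0)=F(t)$, near the origin, and we use it in the first branch. By Remark~\ref{rem:check} we obtain a solution in some $Q_\varrho$. The rescaled function $u(\varrho X)/\varrho$ solves the same problem in $Q_1$. Lemma~\ref{lem:out} applies in the second branch with $m_2=A$.

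iii) Let $N=1$. The function $u=\frac{2\sqrt2}3z^{3/2}$ is a $C^1$ solution of $u_t+\frac12u_z^2-z=0$ with $u_z=0$ on $\Gamma$. It is not $\kappa$-semiconcave for $\kappa>3/2$. Another example is given in \cite{MN}.

Finally, apply Lemma~\ref{lem:out} with $H=r^2/2$, $\alpha=1$ and $F=t_-^2/2$. On $\Gamma$ we have $-u_t=t_-$ and $u_z\ge0$. So $u$ solves \eqref{eq:A} with the $1$-regular flux limiter $t\mapsto t_-$, whose square root is not Lipschitz. This solution is not $\kappa$-semiconcave for $\kappa>4/3$.
\end{proof}

\end{document}
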